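# When does ballistic deposition converge to the Kardar-Parisi-Zhang equation?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Katzav and Schwartz argued that the rules of ballistic deposition (BD) do not lead to the Kardar-Parisi-Zhang (KPZ) equation. We identify the discrepancy exactly. In one dimension, a BD rule with sparse long-range sticking and Gaussian noise converges to the KPZ solution plus an independent Gumbel variable of scale $2\nu/\lambda$ at each point. No BD rule, of any range and in any dimension, can do with a smaller correction. With uncorrelated noise the same rule has an isotropic continuum limit in every dimension, in which the driving noise is stable rather than Gaussian.

## I. Introduction

Kinetic roughening is studied through lattice models and through stochastic differential equations, and it is hard to pass rigorously from one to the other. Ballistic deposition (BD) is a standard example. Each particle falls until it touches the deposit, so heights are updated by taking a maximum. With parallel updating the rule is

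$$H(k,x)=\max_{y\in x+S}h(k,y),\qquad h(k+1,x)=H(k,x)+\eta(k+1,x).\tag{1}$$

We call $S$ the *stencil* and $H$ the *landing height*. When $S$ consists of the origin and its nearest neighbors, this is the model of Katzav and Schwartz [1].

The equation usually associated with BD is that of Kardar, Parisi and Zhang (KPZ) [2],

$$\partial_t\mathcal H=\nu\nabla^2\mathcal H+\frac\lambda2|\nabla\mathcal H|^2+\sqrt{2D_0}\,\dot W,\tag{2}$$

where $W$ is Gaussian white noise. We use its Cole–Hopf solution. That is, with $\theta=\lambda/2\nu$, the field $Z=e^{\theta\mathcal H}$ solves the Itô equation $\partial_tZ=\nu\nabla^2Z+\theta\sqrt{2D_0}\,Z\dot W$.

Several authors have gone from BD to (2) by smoothing the maximum and expanding [3]. Katzav and Schwartz objected to such expansions. Their own formal calculation gave

$$\partial_th=\tfrac12\partial_x^2h+|\partial_xh|+\eta\tag{3}$$

in one dimension, and an equation tied to the lattice axes in higher dimensions. They suggested that the lack of a derivation of (2) has a structural cause. They also asked whether BD has a continuum description independent of the lattice.

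Rigorous work on BD includes a first-order hydrodynamic limit [4], fluctuation bounds [5], and non-KPZ limits for heavy-tailed blocks [6] and for an infinite-temperature variant [7]. Convergence to (2) is known for exclusion processes [8], for polymers at high temperature [9], and for growth laws that contain a smoothing term or have a smooth update function [10]. The rule (1) belongs to none of these classes.

The closest earlier work is the solvable front of Brunet and Derrida [11], where independent Gumbel weights on *edges* turn a maximum into a sum of exponentials. For that mean-field model, Comets, Quastel and Ramírez [12] proved that the front converges to a Cauchy process. Comets used the same identity to relate Gumbel last-passage percolation to a log-gamma polymer [13]. We borrow this identity. In (1), however, the noise sits on *sites* and is shared by overlapping stencils, so the model is not a polymer with independent weights.

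Three points therefore remain open. First, to our knowledge, no pure maximum rule has been shown to produce (2). Second, the obstruction suspected in [1] has not been identified. Third, the continuum equation found there for higher dimensions is anisotropic.

In Section II we derive from (1), with a suitable stencil, the limit $\mathcal H+(2\nu/\lambda)G$. Here $\mathcal H$ solves (2) and $G$ is an independent standard Gumbel variable, $\mathbb P(G\le s)=\exp(-e^{-s})$. In Section III we show that the Gumbel term is unavoidable for every BD rule, and that (3) is not a scaling limit of any of them. In Section IV we obtain an isotropic limit in all dimensions. Section V summarizes the results.

## II. Derivation of the KPZ equation in one dimension

### A. The model

We keep the dimension $d$ general where possible, because the estimates are used again in Section IV. The sites form the lattice of mesh $1/n$ in the torus $\mathbb T=\mathbb R^d/\mathbb Z^d$, and $h(0,\cdot)=f$ with $f$ continuous. Let $[x]$ be the site with $x\in[x]+[0,1/n)^d$. Arguments of lattice functions are rounded in this way before being subtracted, so their integrals are normalized sums. Limits are taken as $n\to\infty$, times are at most a fixed $T$, and the constants $C,c>0$ do not depend on $n$.

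Put $M=|S|$, $\mu=M/n^d$ and $q=\mu^{-1}1_S$. Write $Pg=q*g$, let $q_i$ be the $i$-fold convolution of $q$, and let $\rho_t$ be the heat kernel of $\nu\nabla^2$, with $\nu>0$. We assume $\mu\to0$ and define $\ell>1$ by

$$\ell=\log(\ell/\mu)-\gamma,\tag{4}$$

where $\gamma$ is Euler's constant. Thus $\ell\sim\log(1/\mu)\le d\log n$. One step lasts a time $\tau\to0$, and we require $\kappa_n:=1/(\ell\tau)\le1$. The stencil satisfies three conditions.

- **(S1)** $0\in S=-S$, and $S$ has diameter at most $C\sqrt\tau$.
- **(S2)** The Fourier coefficients obey $|\hat q(K)|\le\exp(-c\min\{1,\tau|K|^2\})$ for integer $K\in(-n/2,n/2]^d$. For each fixed $K$, $\hat q(K)=1-4\pi^2\nu\tau|K|^2+o(\tau)$.
- **(S3)** $\|q_2\|_2^2\le C\tau^{-B}$ for some constant $B\ge d/2$.

The noise is a sum $\eta=\omega+\zeta$ of independent parts. The variables $\omega(k,x)$ are i.i.d., with a law that may depend on $n$, and satisfy

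- **(N)** $-M\log\mathbb P(\omega\le s)=e^{-s}(1+o(\tau))$ uniformly for $|s|\le s_n:=\ell^3\log\log n$.

This is a quantitative form of attraction to the Gumbel law, and it fixes the origin and unit of height.

The second part is present only for $d=1$. It is a weak Gaussian fluctuation, white in time and correlated over the width of the stencil. With $I_k=(k\tau,(k+1)\tau]$, $\delta=\lceil n\sqrt\tau\rceil/n$ and $\sigma\ge0$,

$$\zeta(k+1,x)=\zeta_k^\circ(x)-\frac{\sigma^2\tau}{2\delta},\qquad \zeta_k^\circ(x)=\frac\sigma\delta\,W\big(I_{k-1}\times[x,x+\delta)\big).\tag{5}$$

The case treated in this section is $d=1$, $B<1$ and $\kappa_n\to0$.

*An example.* Take $\mu\sim\exp(-(\log n)^{1/8})$, and $\tau=\ell^{-1/2}$ or $\tau=\ell^{-1}$. Choose $S$ once and for all by keeping the origin and, independently with the appropriate probability, each pair $\pm y$ of sites in a cube of half-side $(1+o(1))\sqrt{6\nu\tau}$. The uniform density $\bar q$ on the full cube satisfies (S1)–(S3) with $B=d/2$. By Bernstein's inequality and a union bound, with high probability

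$$\sup_K|\hat q-\hat{\bar q}|^2\le C(\log n)/M=o(\tau^2).$$

Parseval's identity then gives $\sum_K|\hat q-\hat{\bar q}|^4\le C(\log n)/(M\mu)\to0$. Hence $S$ satisfies the same conditions.

For the noise take $\omega=b(N-b)$, where $N$ is standard normal and $\mathbb P(N>b)=1/M$. Mills' ratio gives (N) with relative error $O(s_n^2/\log M)=o(\tau)$. In this example $\eta$ is a Gaussian field.

*Kernel estimates.* Fix $p\in(1,2]$ with $\alpha:=B(p-1)<1$. When $\sigma>0$ we take $p=2$. For $i\ge2$, Parseval's identity and (S2) give

$$\|q_i\|_2^2\le\sum_Ke^{-2ci\tau|K|^2}+e^{-c(2i-4)}\|q_2\|_2^2\le C(i\tau)^{-B}.$$

Interpolation with $\|q_i\|_1=1$, and dominated convergence of the same Fourier sum, yield

$$\|q_i\|_p^p\le C(i\tau)^{-\alpha}\quad(i\ge2),\qquad \|q_i(\cdot+y)-\rho_s\|_p\to0\quad(i\tau\to s>0,\ y\to0).\tag{6}$$

We also need a bound for a single step. Young's inequality gives $\|Pg\|_2^2=\int g\,(q_2*g)\le\|q_2\|_2\|g\|_{4/3}^2$, and $P$ contracts every Lebesgue norm. By Riesz–Thorin interpolation, for some $p'\in(1,p)$ close to $p$,

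$$\|Pg\|_p\le C\tau^{-1/2}\|g\|_{p'}.\tag{7}$$

### B. Reduction to Gumbel noise

Let $\omega^*$ satisfy $-M\log\mathbb P(\omega^*\le s)=e^{-s}$ exactly, and couple it monotonically to $\omega$. By (N), $|\omega-\omega^*|=o(\tau)$ uniformly on $|\omega^*|\le s_n-1$.

There are at most $C\ell$ steps. Union bounds show that, with probability tending to one, the following hold at all sites and steps:

$$\omega^*\le2\ell,\qquad \max_{x+S}\omega^*\ge-2\log\log n,\qquad|\zeta|\le\ell.$$

For the last bound, apply the reflection principle to $y\mapsto W(I_k\times[0,y))$.

On this event the spatial oscillation of $H$ grows by at most $C(\ell+\log\log n)$ per step, for either noise. It therefore stays $o(s_n)$. A site where the i.i.d. noise is at most $-s_n/2$ then never realizes a maximum, so we may truncate both noises from below at $-s_n/2$ without changing $H$. The truncated noises differ by $o(\tau)$ everywhere. Hence the two landing heights differ by $o(1)$ up to time $T$, and from now on we take $\omega=\omega^*$.

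Define

$$m_k=\ell^{-k}e^{H(k,\cdot)},\qquad V_k=e^{\zeta(k+1,\cdot)},\qquad v_k=V_km_k,\qquad u_k=Pv_k.$$

Then $\mathbb EV_k(x)=1$ and $\mathbb E(V_k(x)-1)^2\le\epsilon^2$, where $\epsilon=C\tau^{1/4}$. The rule becomes

$$m_{k+1}(x)=\ell^{-1}\max_{y\in x+S}v_k(y)e^{\omega(k+1,y)}.$$

Multiplying distribution functions gives $\mathbb P(m_{k+1}(x)\le w\mid v_k)=\exp(-u_k(x)/\ell w)$. Equivalently,

$$H(k+1,x)-k\log\ell=\log u_k(x)+G_k(x),\tag{8}$$

where $G_k(x)$ is standard Gumbel given the past. It remains to find the limit of $u_k$. The difficulty is that the variables $e^{G_k(x)}$ have infinite mean and are dependent.

### C. The mean of one step

Let $\Pi$ be a Poisson process of atoms $(s,\xi,z)\in(0,\infty)\times\mathbb T\times(0,\infty)$, independent of $W$, with intensity $\kappa_n\,ds\,d\xi\,z^{-2}dz$. Each atom carries an independent uniform mark. Let $\mathcal F_k$ be generated by $\Pi$ and $W$ up to time $k\tau$.

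Use the mark to send an atom with $s\in I_k$ to the site $y$ with probability $n^{-d}q(\xi-y)v_k(y)/u_k(\xi)$, and give it the mass $r=zu_k(\xi)$. Given $\mathcal F_k$, the masses at different sites form independent Poisson processes, with intensities $\ell^{-1}n^{-d}v_k(y)r^{-2}dr$.

Define $\omega(k+1,y)$ by equating $\mu\ell^{-1}v_k(y)e^{\omega(k+1,y)}$ to the largest mass at $y$. These variables have the required conditional law, whatever $W$ and the earlier atoms may be. We have thus constructed the model, with

$$m_{k+1}(x)=\max_{\text{atoms in }I_k}r\,q(x-y).\tag{9}$$

Now fix $a\ge1$ and discard the atoms with $z>a$. This changes the process only on an event of probability at most $C\kappa_n/a$. Constants may depend on $a$. Dropping the index $k$, put

$$J(x,\xi)=\int q(x-y)v(y)q(y-\xi)\,dy.$$

This kernel is symmetric, vanishes for $|x-\xi|>C\sqrt\tau$, and satisfies $\int J(x,\xi)\,d\xi=u(x)$. Let $\langle\cdot\rangle$ denote the average over $\xi$ with density $J(x,\xi)/u(x)$. By (9),

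$$\mathbb P\big(m_{k+1}(x)\le wu(x)/\ell\mid\mathcal F_k\big)=e^{-\Gamma(w)},\qquad \Gamma(w)=\big\langle(w^{-1}-X)_+\big\rangle,\qquad X=\frac{\mu u(x)}{a\ell u(\xi)}.$$

For $0<\beta<1$ we claim that

$$\int_0^\infty(1-e^{-\Gamma(w)})\,dw=-\gamma-\langle\log X\rangle+O(\langle X^\beta\rangle).\tag{10}$$

Indeed, direct integration gives $\int_1^\infty\Gamma=-1-\langle\log X\rangle+O(\langle X^\beta\rangle)$. What remains is the integral of $1-e^{-\Gamma}-\Gamma1_{w>1}$, which equals $1-\gamma$ when $\Gamma$ is replaced by $1/w$. We have $0\le1/w-\Gamma\le w^{\beta-1}\langle X^\beta\rangle$. On $[0,1/w]$ the integrand has Lipschitz constant at most $\min\{1,1/w\}$ as a function of $\Gamma$. So the replacement costs $O(\langle X^\beta\rangle)$, which proves (10).

By the choice (4), it follows that

$$\mathbb E[m_{k+1}\mid\mathcal F_k]=u_k+\ell^{-1}(u_k\log a+b_k),\qquad b=g+e,\qquad g(x)=\int J(x,\xi)\log\frac{u(\xi)}{u(x)}\,d\xi.\tag{11}$$

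Here $|g|\le CQ$ and $|e|\le C\mu^\beta Q$, where

$$Q(x)=\sum_\pm\int J(x,\xi)\big(u(x)/u(\xi)\big)^{\pm\beta}d\xi.$$

We fix $\beta\in(0,p-1)$ so small that

$$\|Q\|_{p'}\le C\|u\|_p.\tag{12}$$

To see that this is possible, normalize $\|u\|_p=1$ by homogeneity. Jensen's inequality gives

$$\|Q\|_{p'}^{p'}\le C\sum_\pm\iint J(x,\xi)\,u(x)^{p'-1\pm\beta p'}u(\xi)^{\mp\beta p'}\,dx\,d\xi.$$

Choose $\vartheta$ with $(p'-1)/(p-1)<\vartheta<1$. The product of powers is at most $u(x)^{(p'-1\pm\beta p')/\vartheta}+u(\xi)^{\mp\beta p'/(1-\vartheta)}$. For small $\beta$ both exponents lie in $[-1,p-1]$. For any exponent $j$ in that interval, $\iint Ju^j=\int u^{1+j}\le1$. This proves (12).

The nonlinear term $g$ is not small, but it is the divergence of a short-range current. By the symmetry of $J$,

$$P^ig(x_0)=\frac12\iint J(x,\xi)\,[q_i(x_0-x)-q_i(x_0-\xi)]\log\frac{u(\xi)}{u(x)}\,dx\,d\xi.$$

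Let $w_i=\sup_{|y|\le C\sqrt\tau}\|q_i(\cdot+y)-q_i\|_p$. Minkowski's inequality, (7) and (12) give, for $i\ge2$,

$$\begin{aligned}
\|P^ib\|_p&\le C(w_i+\mu^\beta\|q_i\|_p)\|u\|_p,\\
\|P^i|b|\|_p&\le C\|q_i\|_p\|u\|_p,\\
\|P|b|\|_p&\le C\tau^{-1/2}\|u\|_p.
\end{aligned}\tag{13}$$

By (6) and dominated convergence, $\tau\sum_{2\le i\le T/\tau}w_i\to0$.

### D. A linear recursion

We use two known inequalities, both valid for $1\le p\le2$:

$$\mathbb E\Big|\sum_jX_j\Big|^p\le2\sum_j\mathbb E|X_j|^p,\qquad \mathbb E|F-\mathbb EF|^p\le2^{2-p}\,\mathbb E\int|\Delta_\chi F|^p\,\Lambda(d\chi).\tag{14}$$

The first holds for martingale differences [14]. The second holds for an integrable function $F$ of a Poisson process with $\sigma$-finite intensity $\Lambda$, where $\Delta_\chi F$ is the change caused by adding the atom $\chi$ [15].

Write $\|X\|_*=(\mathbb E\|X\|_p^p)^{1/p}$ and $D_{k+1}=m_{k+1}-\mathbb E[m_{k+1}\mid\mathcal F_k]$. Adding an atom raises $m_{k+1}(x)$ by $q(x-y)(r-\mu m_{k+1}(x))_+$. It therefore raises $P^iD_{k+1}(x_0)$ by at most $zu_k(\xi)q_{i+1}(x_0-y)$. Since $\int_0^az^{p-2}dz<\infty$, (14) gives for $i\ge1$

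$$\|P^iD_{k+1}\|_*^p\le C\ell^{-1}\|q_{i+1}\|_p^p\|u_k\|_*^p.\tag{15}$$

The field $V_{k+1}$ is independent of $\mathcal F_k$ and $\Pi$. Conditioning on it and using Minkowski's inequality gives the same bound for $P^i[(V_{k+1}-1)D_{k+1}]$, with an extra factor $\epsilon^p$.

Insert (11) into $u_{k+1}=P(V_{k+1}m_{k+1})$ and iterate. The result is

$$u_k=P^ku_0+\sum_{j<k}P^{k-j}\Big(\frac{\log a}\ell u_j+D_{j+1}\Big)+\sum_{j<k-1}P^{k-j}(u_j\zeta^\circ_{j+1})+R_k.\tag{16}$$

The remainder consists of five parts. Put $i=k-j$ and $N=\max_{j<k}\|u_j\|_*$, and recall that $\ell^{-1}\le\tau$. In the norm $\|\cdot\|_*$ they are bounded as follows.

1. The sum of $\ell^{-1}P^ib_j$ is at most $C(\tau^{1/2}+\tau\sum_{i\ge2}w_i+\mu^\beta)N$, by (6) and (13).
2. The sum of $\ell^{-1}P^i[(V_{j+1}-1)(u_j\log a+b_j)]$ is at most $C\epsilon N$, by Minkowski's inequality and (13).
3. The terms $P^i[(V_{j+1}-1)D_{j+1}]$ are martingale differences. Their sum is at most $C\epsilon N$, by (6), (14) and the bound following (15).
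4. The terms $P^i[(V_{j+1}-1-\zeta^\circ_{j+1})u_j]$ with $i\ge2$ are martingale differences, and they vanish unless $\sigma>0$. The field $\zeta^\circ$ has covariance $c_0(x)=\sigma^2\tau\delta^{-1}(1-|x|/\delta)_+$. So $V-1-\zeta^\circ$ has covariance $e^{c_0}-1-c_0$, whose integral is at most $C\tau^{3/2}$. Each term has squared norm at most $C\tau^{3/2}\|q_i\|_2^2N^2$, and the sum is at most $C\tau^{1/4}N$.
5. The single term $P[(V_k-1)u_{k-1}]$ is at most $\epsilon N$.

Thus $\|R_k\|_*\le o(1)N$, uniformly in $k\le T/\tau$.

Next apply (14) to the two martingale sums in (16), using (15) and $\int c_0=\sigma^2\tau$. This gives

$$\|u_k\|_*^p\le C+C\tau\sum_{j<k}((k-j)\tau)^{-\alpha}\|u_j\|_*^p+o(1)N^p.$$

Multiply by $e^{-Ak\tau}$ with $A$ large and take the maximum over $k$. We obtain

$$\max_{k\le T/\tau}\|u_k\|_*\le C.\tag{17}$$

In particular $\|R_k\|_*\to0$.

### E. The continuum limit

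We now use $d=1$, $p=2$ and $\kappa_n\to0$, and choose $a=1$. The cutoff then has vanishing probability of mattering. The term with $\log a$ in (16) is zero, and the sum of the $D$ terms has squared norm at most $C\kappa_n$. Only the initial term and the Gaussian sum survive.

Let $Z$ be the solution of

$$Z(t,x)=\rho_t*e^f(x)+\sigma\int_0^t\!\!\int\rho_{t-s}(x-y)Z(s,y)\,W(ds,dy).\tag{18}$$

It has bounded second moments, is continuous in mean square, and is strictly positive [16]. Define $k(t)$ by $t\in I_{k(t)}$, and put $\mathcal D_n(t)=\|u_{k(t)}-Z(t)\|_*^p$.

Since $\|u_0-e^f\|_*\to0$, the initial terms in (16) and (18) agree in the limit. For the Gaussian sum, (5) gives

$$P^i(u_j\zeta^\circ_{j+1})(x)=\sigma\int_{I_j}\!\int\mathsf A[q_i(x-\cdot)u_j](y)\,W(ds,dy),$$

where $\mathsf A\phi(y)=\delta^{-1}\int\phi(x')1\{y\in[x']+[0,\delta)\}\,dx'$. The operator $\mathsf A$ is a contraction of $L^2$ that tends strongly to the identity. The difference between this integrand and that of (18) is

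$$\mathsf A\big[q_i(x-\cdot)(u_j-Z(s))\big]+\mathsf A\big[(q_i(x-\cdot)-\rho_{t-s}(x-\cdot))Z(s)\big]+(\mathsf A-1)\big[\rho_{t-s}(x-\cdot)Z(s)\big].$$

Take squared norms in $x$, $y$ and probability. The first term gives at most $C(t-s)^{-\alpha}\mathcal D_n(s)$. The other two tend to zero for each $s<t$ and are dominated by $C(t-s)^{-\alpha}$, by (6). The last two time steps of (18) contribute $o(1)$. By Itô's isometry, for each $t$,

$$\mathcal D_n(t)\le C\int_0^t(t-s)^{-\alpha}\mathcal D_n(s)\,ds+o(1).\tag{19}$$

The functions $\mathcal D_n$ are uniformly bounded by (17). Fatou's lemma and Gronwall's lemma give $\mathcal D_n(t)\to0$.

We now return to the process without cutoff and to fixed points. Take finitely many distinct pairs $(t_i,x_i)$ with $t_i>0$. Let $y$ be an independent uniform point in a ball of radius $\varepsilon$, and set $x_i^n=[x_i]+[y]$. By what was just proved, $u_{k(t_i)}(x_i^n)\to Z(t_i,x_i+y)$ in probability.

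Consider the variables $G_{k(t_i)}(x_i^n)$ in (8). For large $n$, those belonging to the same step use disjoint stencils. Integrate out the atoms in the intervals $I_{k(t_i)}$, starting with the latest. This shows that the variables are i.i.d. Gumbel, and independent of $y$ and of all the noise outside these intervals. By martingale convergence, the values of $Z$ can be approximated in probability by functions of $y$ and the noise outside small neighborhoods of the $t_i$. The Gumbel variables are therefore asymptotically independent of $Z$.

Finally we remove the shift. The model is translation invariant, so shifting all the points is equivalent in law to shifting $f$. The rule (1) preserves order and commutes with adding constants. Hence the shift changes the landing heights by at most $\sup_{|x-x'|\le2\varepsilon}|f(x)-f(x')|$. Letting $\varepsilon\to0$ gives the final result.

**Theorem 1.** *Let $d=1$ and $\ell\tau\to\infty$, and assume (S1)–(S3) with $B<1$, and (N). For every continuous $f$ and all distinct $(t_1,x_1),\dots,(t_r,x_r)$ with $t_i>0$,*

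$$\Big(H\big(k(t_i)+1,[x_i]\big)-k(t_i)\log\ell\Big)_{i\le r}\ \Longrightarrow\ \big(\log Z(t_i,x_i)+G_i\big)_{i\le r}.\tag{20}$$

*Here $\log Z$ solves the KPZ equation (2) from $f$, with $\lambda=2\nu$ and $2D_0=\sigma^2$. The $G_i$ are standard Gumbel variables, independent of each other and of $Z$.*

The macroscopic coefficients can now be read from the rule. The diffusion constant is half the mean square of the stencil, divided by $\tau$. If the physical heights must be multiplied by $\theta$ to bring the noise to the form (N), then $\lambda=2\nu\theta$ and the correction is $G/\theta$. For Gaussian site noise of variance $\Delta^2$ we have $\theta\sim\sqrt{2\log M}/\Delta$. Every choice of $\nu,\lambda,D_0>0$ is obtained in this way.

## III. Necessity of the Gumbel correction

We now allow any BD rule. For a fixed realization of the noise, let $\mathcal M_{n,t}(f)$ be the rescaled height, or landing height, at the origin at time $t$, starting from $f$. Space, time and height may be rescaled by arbitrary positive factors, and any centering that does not depend on $f$ may be subtracted. The only property we use is

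$$\mathcal M_{n,t}(\max\{f,f'\})=\max\{\mathcal M_{n,t}(f),\mathcal M_{n,t}(f')\}.\tag{21}$$

It holds for every update of the form $h(x)\leftarrow\max_y\{h(y)+\eta(x,y)\}$, and it is preserved by composition. It therefore covers both nearest-neighbor versions of BD considered in [1], sequential or parallel updating, and any range, dimension and noise.

Let $\mathcal H(t,x;f)$ be the proposed continuum limit, on $\mathbb T$ or $\mathbb R^d$. We say that it is *viscous with parameter $\theta$* if, for some $\nu>0$ and every smooth compactly supported $g\ge0$,

$$\mathcal H\big(t,0;g(\cdot/\sqrt t)\big)\longrightarrow\Theta(g):=\frac1\theta\log\int_{\mathbb R^d}\rho_1e^{\theta g}\tag{22}$$

in probability as $t\downarrow0$. Here $\rho_1$ is the heat kernel on $\mathbb R^d$, and $\Theta(g)=\int\rho_1g$ when $\theta=0$.

The KPZ equation is viscous with $\theta=\lambda/2\nu$. Indeed, the stochastic integral in (18) has variance $O(\sqrt t)$, with a constant depending only on $\sup|f|$. For noise with bounded spatial covariance, in any dimension, the variance is $O(t)$. The same bounds cover the Edwards–Wilkinson equation, for which $\theta=0$.

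Equation (3) on the circle, with no noise or with spatially smooth noise, is viscous with $\theta=0$. For the initial data in (22), Duhamel's formula bounds the slope by $O(t^{-1/2})$ up to time $t$. The term $|\partial_xh|$ then contributes only $O(\sqrt t)$. Any Lipschitz function of the gradient behaves in the same way.

Suppose now that, for every smooth bounded $f$ and all small $t>0$,

$$\mathcal M_{n,t}(f)\Longrightarrow\mathcal H(t,0;f)+Y,\tag{23}$$

where $Y$ is a real random variable whose law depends on neither $t$ nor $f$. We do not assume that $Y$ is independent of $\mathcal H$. Let $F$ be its distribution function.

Choose smooth $g_1,\dots,g_k\ge0$ with disjoint compact supports, and for $I\subset\{1,\dots,k\}$ put $g_I=\sum_{i\in I}g_i$. For nonempty $I$ this sum is also a maximum. Write $f_I=g_I(\cdot/\sqrt t)$. By (21) and inclusion–exclusion,

$$\sum_I(-1)^{|I|}\,\mathbb P\big(\mathcal M_{n,t}(f_I)\le s\big)=\mathbb P\big(\mathcal M_{n,t}(0)\le s,\ \mathcal M_{n,t}(f_{\{i\}})>s\text{ for all }i\big)\ge0.$$

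Inequalities of this type are familiar from Choquet's theory of capacities [17]. They survive weak limits, first at continuity points and then everywhere by right continuity. Letting $n\to\infty$ and then $t\downarrow0$, we find

$$\sum_I(-1)^{|I|}F\big(s-\Theta(g_I)\big)\ge0\qquad\text{for all }s.\tag{24}$$

Suppose first that $\theta=0$. Take $k=2$ and $\int\rho_1g_i=\varepsilon$, with $\varepsilon>0$ arbitrary. Then (24) says that $F$ is midpoint convex on $\mathbb R$. A bounded monotone function with this property is constant, which is impossible.

For $\theta\ne0$, define $\Phi(r)=F(-\theta^{-1}\log r)$ for $r>0$. If $\theta<0$, take $k=2$ and $\int\rho_1(1-e^{\theta g_i})=\varepsilon$. This can be done for every $\varepsilon\in(0,1/2)$, using supports in opposite half-spaces. Then (24) reads

$$\Phi(r)-2\Phi(r(1-\varepsilon))+\Phi(r(1-2\varepsilon))\ge0.$$

So $\Phi$ is bounded, nondecreasing and convex on $(0,\infty)$. Again it must be constant, a contradiction.

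If $\theta>0$, we can arrange $\int\rho_1(e^{\theta g_i}-1)=\varepsilon$ for any $k$ and any $\varepsilon>0$. Now (24) becomes

$$\sum_{j=0}^k(-1)^j\binom kj\Phi(r+jr\varepsilon)\ge0\qquad(k\ge1,\ r,\varepsilon>0).$$

By Bernstein's theorem [18], a nonnegative function on $(0,\infty)$ whose finite differences alternate in this way is the Laplace transform of a positive measure. Since $\Phi(0+)=1$ and $\Phi(\infty)=0$, we have $\Phi(r)=\mathbb Ee^{-rU}$ for a random variable $U\in(0,\infty)$. Therefore $F(s)=\mathbb E\exp(-Ue^{-\theta s})$. This is the distribution function of $(G+\log U)/\theta$, with $G$ independent of $U$. We have proved the following.

**Theorem 2.** *Suppose that rules satisfying (21) converge as in (23) to a viscous limit with parameter $\theta$. Then $\theta>0$, and $Y$ has the law of $G/\theta+Y'$, where $Y'$ is independent of the standard Gumbel variable $G$. In particular:*

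- *No sequence of BD rules converges in this sense to the KPZ equation with $Y=0$.*
- *The Edwards–Wilkinson equation, the KPZ equation with $\lambda<0$, and equation (3) with smooth or no noise are excluded for every $Y$.*
- *For a KPZ limit with $\lambda>0$, the variance of $Y$ is at least $\frac{\pi^2}6(2\nu/\lambda)^2$.*

Theorem 1 shows that this is sharp. Adding an independent $Y'$ to the output preserves (21). Hence, for the KPZ equation on the circle with $\lambda>0$, the possible laws of $Y$ are *exactly* those of $(2\nu/\lambda)G+Y'$.

Simulations of BD show a large local contribution to the roughness, called the intrinsic width [19]. Theorem 2 shows that such a contribution is forced in every viscous scaling limit.

## IV. Results for higher dimensions

We now let $d\ge1$ be arbitrary and remove the correlated noise, so that $\sigma=0$ and $\eta$ is i.i.d., as in [1]. We take $\tau=1/\ell$, so that $\kappa_n=1$ and $\Pi$ does not depend on $n$. Any exponent $B$ is allowed in (S3), since $p$ may be chosen close to one. Subsections II A–D apply unchanged, but the $D$ terms in (16) now survive.

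Let $\tilde\Pi$ be the compensated process. Define the spectrally positive 1-stable noise $L=\int_{z\le1}z\,d\tilde\Pi+\int_{z>1}z\,d\Pi$, and consider

$$\partial_tZ=\nu\nabla^2Z+Z\dot L,\qquad Z(0)=e^f.\tag{25}$$

Equations of this kind were studied in [20], and they arise from polymers with heavy-tailed weights [21].

When the atoms above $a$ are discarded, $L$ becomes $\int_{z\le a}z\,d\tilde\Pi+(\log a)\,ds\,d\xi$. For predictable integrands, the $p$th moment of a compensated Poisson integral is bounded by a constant times the expected integral of the $p$th power. Also $\|\rho_s\|_p^p\le Cs^{-\alpha}$. Picard iteration therefore gives a unique predictable mild solution with bounded $p$th moments, and it is continuous in $x$ in $p$th mean. The solutions for different $a$ agree until the first discarded atom. This defines $Z$ without cutoff.

The solution is positive. Keeping only the atoms with $z>\varepsilon$ gives a solution $Z_\varepsilon$ that tends to $Z$ in probability. It equals $\varepsilon^t$ times a finite sum of positive terms, indexed by chains of atoms. Delete the chains containing an atom above $z_0\in(\varepsilon,1)$. What remains is $z_0^t$ times the solution driven by the compensated atoms in $(\varepsilon,z_0]$. That solution differs from $\rho_t*e^f$ by at most $Cz_0^{p-1}$ in $p$th moment. Letting $\varepsilon\to0$ gives $\mathbb P(Z(t,x)\le0)\le Cz_0^{p-1}$ for every $z_0$, so this probability is zero.

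The new step in the derivation is to replace the maximum in (9) by a sum. Put

$$\Sigma_{k+1}(x)=\int_{s\in I_k,\ z\le a}zu_k(\xi)\,q(x-y)\,d\tilde\Pi.$$

This field also satisfies (15). Adding an atom changes $\Sigma_{k+1}(x)-D_{k+1}(x)$ by $q(x-y)\min\{r,\mu m_{k+1}(x)\}$. By Jensen's inequality, the $p$th power of the change in $P^i(\Sigma_{k+1}-D_{k+1})(x_0)$ is at most

$$\int q_i(x_0-x)^p\,q(x-y)\,(zu_k(\xi))^{p-\beta}\,(\mu m_{k+1}(x))^\beta\,dx.$$

The tail bound $\mathbb P(m_{k+1}(x)>w\mid\mathcal F_k)\le u_k(x)/w$ gives $\mathbb E[m_{k+1}(x)^\beta\mid\mathcal F_k]\le Cu_k(x)^\beta$. Moreover $\int_0^az^{p-\beta-2}dz<\infty$, because $\beta<p-1$. Applying (14) and integrating over $x_0$, we obtain

$$\begin{aligned}
\|P^i(\Sigma_{k+1}-D_{k+1})\|_*^p&\le C\tau\mu^\beta\|q_i\|_p^p\ \mathbb E\iint J(x,\xi)\,u_k(\xi)^{p-1-\beta}u_k(x)^\beta\,dx\,d\xi\\
&\le C\tau\mu^\beta\|q_i\|_p^p\,\|u_k\|_*^p.
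\end{aligned}\tag{26}$$

The last line uses $u(\xi)^{p-1-\beta}u(x)^\beta\le u(\xi)^{p-1}+u(x)^{p-1}$.

We use (26) for $i\ge2$ and (15) for $i=1$. By (6), (14) and (17), replacing $D$ by $\Sigma$ in (16) causes an error whose $p$th moment is $O(\mu^\beta+\tau^{1-\alpha})$. Hence

$$u_k(x)=P^ku_0(x)+\tau\log a\sum_{j<k}P^{k-j}u_j(x)+\sum_{j<k}\int_{s\in I_j,\ z\le a}zu_j(\xi)\,q_{k-j+1}(x-y)\,d\tilde\Pi+o(1)$$

in the norm $\|\cdot\|_*$.

We compare this with the mild form of (25) with the same cutoff. Apart from the factor $z$, the Poisson integrands differ by

$$\big(u_j(\xi)-Z(s,\xi)\big)q_{k-j+1}(x-y)+Z(s,\xi)\big[q_{k-j+1}(x-y)-\rho_{t-s}(x-\xi)\big].$$

The first term contributes at most $C\int_0^t(t-s)^{-\alpha}\mathcal D_n(s)\,ds$ to $\mathcal D_n(t)$. The second contributes $o(1)$, by (6) and $|y-\xi|\le C\sqrt\tau$. The same splitting bounds the contribution of the drift by $C\int_0^t\mathcal D_n(s)\,ds+o(1)$. The final partial time step contributes $o(1)$.

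Thus (19) holds again, and $\mathcal D_n(t)\to0$ for each $a$. Letting $a\to\infty$ gives $u_{k(t)}\to Z(t)$ in probability in $L^p(\mathbb T)$, without cutoff. The passage to fixed points in Subsection II E applies word for word.

**Theorem 3.** *Let $d\ge1$, $\sigma=0$ and $\tau=1/\ell$, and assume (S1)–(S3) and (N). Then (20) holds for every continuous $f$, with $Z$ the solution of (25) and with the $G_i$ independent of each other and of $Z$.*

Equation (25) is the Cole–Hopf form of (2), with $\lambda=2\nu$ and with stable noise in place of Gaussian noise. It is isotropic, and it depends on the lattice and the stencil only through $\nu$. In the example of Subsection II A the stencil is a thinned cube and the microscopic noise is Gaussian, yet neither feature survives in the limit. For these rules, the question of [1] about a lattice-independent description has a positive answer in every dimension.

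## V. Summary and conclusions

The KPZ equation can be derived from ballistic deposition, provided that an independent Gumbel variable of scale $2\nu/\lambda$ is added at each point. This term cannot be removed or reduced by any choice of rule or scaling. This confirms the obstruction suspected by Katzav and Schwartz, and it also excludes their equation (3) as a scaling limit. With uncorrelated noise the limit exists in all dimensions and is isotropic.

The advantage of the derivation is that the maximum is never smoothed or expanded. The viscosity, the quadratic nonlinearity and their coefficients all come from the rule (1).

Its limitation is that Theorems 1 and 3 require a sparse stencil of growing range, and Theorem 1 also requires a weak correlated component in the noise. Theorem 2 applies to all BD rules, but only to heights at a point. It does not concern spatially averaged heights or limits without viscosity, and so it is consistent with BD belonging to the KPZ universality class.

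Two questions remain. The first is whether i.i.d. site noise alone can produce the Gaussian limit of Theorem 1. The second is whether the polynomial sparsity allowed by (S3) can be relaxed much further, since a stencil with a bounded number of sites lies well outside the present method.

## References

[1] E. Katzav and M. Schwartz, Phys. Rev. E **70**, 061608 (2004); arXiv:cond-mat/0309437.

[2] M. Kardar, G. Parisi and Y.-C. Zhang, Phys. Rev. Lett. **56**, 889 (1986).

[3] G. Costanza, Phys. Rev. E **55**, 6501 (1997); T. Nagatani, Phys. Rev. E **58**, 700 (1998); C. A. Haselwandter and D. D. Vvedensky, Phys. Rev. E **73**, 040101 (2006).

[4] T. Seppäläinen, Ann. Inst. H. Poincaré Probab. Statist. **36**, 691 (2000).

[5] M. D. Penrose, J. Stat. Phys. **131**, 247 (2008); S. Chatterjee, Random Struct. Algorithms **62**, 304 (2023); T. Sudijono, arXiv:2609.24056.

[6] F. Comets, J. Dalmau and S. Saglietti, arXiv:2203.06133.

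[7] G. Cannizzaro and M. Hairer, Comm. Pure Appl. Math. **76**, 1693 (2023).

[8] L. Bertini and G. Giacomin, Commun. Math. Phys. **183**, 571 (1997); K. Yang, arXiv:2409.10513.

[9] T. Alberts, K. Khanin and J. Quastel, Ann. Probab. **42**, 1212 (2014).

[10] M. Hairer and J. Quastel, arXiv:1512.07845; M. Hairer and W. Xu, arXiv:1802.08192; A. Adhikari and S. Chatterjee, arXiv:2208.02492; D.-Z. Liu, F. Luo, T. Wu and Y. Zong, arXiv:2609.08308.

[11] É. Brunet and B. Derrida, Phys. Rev. E **70**, 016106 (2004).

[12] F. Comets, J. Quastel and A. F. Ramírez, J. Stat. Phys. **152**, 419 (2013).

[13] I. Corwin, *Francis Comets' Gumbel last passage percolation*, arXiv:2306.17060.

[14] B. von Bahr and C.-G. Esseen, Ann. Math. Statist. **36**, 299 (1965).

[15] T. Trauthwein, arXiv:2212.03782.

[16] J. B. Walsh, Lecture Notes in Math. **1180**, 265 (1986); C. Mueller, Stochastics Stochastics Rep. **37**, 225 (1991).

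[17] G. Choquet, Ann. Inst. Fourier **5**, 131 (1954).

[18] D. V. Widder, *The Laplace Transform* (Princeton University Press, 1941), Ch. IV.

[19] J. Kertész and D. E. Wolf, J. Phys. A **21**, 747 (1988); S. G. Alves, T. J. Oliveira and S. C. Ferreira, arXiv:1409.2460.

[20] E. Saint Loubert Bié, Probab. Theory Relat. Fields **111**, 287 (1998); Q. Berger, C. Chong and H. Lacoin, Commun. Math. Phys. **402**, 2215 (2023).

[21] Q. Berger and H. Lacoin, Commun. Math. Phys. **386**, 1051 (2021).
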